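\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\tail}{\mathbb{P}_q\bigl(\tfrac{1}{n}S_n>\gamma\bigr)}
\newcommand{\Nq}{\left\|\frac{q}{\sqrt{s}}\right\|_2}

\begin{document}
\title[Tail estimates by completing a square]
{Tail estimates for random walk samples by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wagner's tail estimates for a sum $\sum_i f(X_i)$ along a
reversible Markov chain, which depend on the variance of $f$ and on the spectrum of
the chain. The one operator norm that matters is bounded by completing a square at
each state and then averaging. This single computation covers both the absolute and
the one-sided spectral gap, and it yields better constants than the original proof.
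\end{abstract}
\maketitle

\section{Introduction}

A random walk on an expander produces samples using little randomness, and the
average of a function over these samples is nearly as concentrated as an average over
independent ones. To decide how long to run the walk one needs a tail estimate that
holds at each finite length. When the function has small variance, the estimate
should take advantage of this.

Gillman \cite{gillman} reduced the problem to the study of a tilted transition matrix,
whose top eigenvalue he controlled by perturbation theory. Lezaud \cite{lezaud},
Paulin \cite{paulin}, and Jiang, Sun and Fan \cite{jsf} used perturbation series to
bring in the variance. Wagner \cite{wagner} found an elementary argument, which also
reaches the large tilts needed for inequalities of Bennett type. He makes three
orthogonal decompositions, arrives at a $2\times2$ form in seven parameters, computes
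its top eigenvalue and estimates the resulting square root. For the one-sided gap the
square root is estimated again, with the positive and negative parts of the spectrum
separated.

Other proofs without eigenvalue perturbation theory are known, but they give different
statements. Healy \cite{healy} and Chung, Lam, Liu and Mitzenmacher \cite{cllm}
follow two components of a vector through a recursion, and Rao and Regev
\cite{raoregev} expand in monomials; their bounds involve the range or the mean and
not the variance. Under a weaker gap assumption, Huang and Li \cite{huangli} obtain
a bound with the standard deviation in place of the variance, and Zhu \cite{zhu}
recovers the variance, for small tilts and with larger constants, from resolvent
estimates. The closest argument to ours is Kachaiev's recent short proof
\cite{kachaiev} of Hoeffding's inequality for Markov chains. It passes to the
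comparison chain of Le\'on and Perron \cite{leonperron} and verifies a scalar
resolvent condition, and it leaves variance bounds as a question.

Here we prove both parts of Wagner's main theorem from the inequality
$2bw-cw^2\le b^2/c$. We keep Gillman's reduction, Wagner's plan of bounding the norm
directly, and the Le\'on--Perron comparison. Splitting a quadratic form into constant
and mean-zero parts is also standard; see \cite{healy,wagner} and, for related
variational bounds in continuous time, \cite{birrell,ggw}. Our contribution is to
eliminate the mean-zero part \emph{at each vertex separately}, before any average is
taken. After that there is no eigenvalue to compute, no recursion to solve and no
resolvent condition to verify. What remains is the Taylor estimate used for
independent variables \cite{bennett}.

\section{The results}

Consider the random walk $X_0,X_1,\dots$ on a finite connected undirected graph, with
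weights allowed; in other words, a finite irreducible reversible Markov chain. Write
$q$ for the law of $X_0$, $s$ for the stationary law, and $P(i,j)$ for the probability
of a step from $i$ to $j$. (This $P$ is the transpose of the one in \cite{wagner}.)
If $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_N\ge-1$ are the eigenvalues of $P$, put
\[
\alpha=\max(\lambda_2,0),\qquad \beta=\max_{k\ge2}|\lambda_k| .
\]
Fix a real function $f$ on the vertices with $\max|f|=1$ and $\sum_i s(i)f(i)=0$, and set
\[
V=\sum_i s(i)f(i)^2>0,\qquad S_n=f(X_1)+\dots+f(X_n).
\]
Operations on functions are pointwise, and $\|\cdot\|_2$ is the unweighted Euclidean
norm.

The following is Theorem~1 of \cite{wagner}, apart from its last sentence, which is a
strengthening that comes with our proof.

\begin{thm}\label{main}
Let
\[
\delta(x,r)=x\bigl(e^{2r}+V(e^r-1)^2\bigr),\qquad
\Delta(x,r)=\frac{4xe^{2r}(e^r-1)^2}{1-\delta(x,r)} .
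\]
For every $r\ge0$ with $\delta(\beta^2,r)\le1$,
\begin{equation}\label{beta}
\tail\le\Nq
e^{-\frac n2\left[2\gamma r-V\left(e^{2r}-1-2r+\Delta(\beta^2,r)\right)\right]},
\end{equation}
and for every $r\ge0$ with $\delta(\alpha,r)\le1$,
\begin{equation}\label{alpha}
\tail\le\Nq e^{2r}
e^{-n\left[2\gamma r-V\left(e^{2r}-1-2r+\Delta(\alpha,r)\right)\right]}.
\end{equation}
Both inequalities also hold with $\Delta(x,r)$ replaced by
\[
\Delta_0(x,r)=\frac{x(e^{2r}-1)^2}{1-xe^{2r}}
\]
and the condition $\delta(x,r)\le1$ replaced by $xe^{2r}<1$.
\end{thm}

It suffices to prove the last sentence. Indeed, if $\delta(x,r)<1$, then
$xe^{2r}\le\delta(x,r)<1$ and $e^{2r}-1\le2e^r(e^r-1)$, so $\Delta_0\le\Delta$.
If $\delta(x,r)=1$ there is nothing to prove: either $\Delta=+\infty$, or $r=0$ and
the bound is at least $\|q/\sqrt s\|_2\ge1$, whatever nonnegative value is given to
$0/0$.

For $x,r\ge0$ with $xe^{2r}<1$ we abbreviate
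\begin{equation}\label{psi}
\psi(x,r)=e^{2r}-1-2r+\Delta_0(x,r)=\frac{(1-x)(e^{2r}-1)}{1-xe^{2r}}-2r .
\end{equation}
The first expression shows that $\psi\ge0$.

\begin{remark*}
The last fraction in \eqref{psi} is the one found by Rao and Regev
\cite[Theorem~1.1]{raoregev} for functions with values in $[0,1]$. In their bound it
is multiplied by the mean.
\end{remark*}

Wagner's Bennett and Bernstein inequalities come from choosing $r$ in
Theorem~\ref{main}. We record one such choice, because $\Delta_0$ halves the
coefficient of $\gamma$ in the denominators of the rates in
\cite[Corollary~3]{wagner}.

\begin{cor}\label{bernstein}
For $\gamma>0$,
\begin{align*}
\tail&\le\Nq e^{-n\frac{1-\beta^2}{1+\beta^2}\frac{\gamma^2}{4V+2\gamma}},\\
\tail&\le\Nq e^{\frac{1-\alpha}{1+\alpha}\frac{2\gamma}{2V+\gamma}}\,
e^{-n\frac{1-\alpha}{1+\alpha}\frac{\gamma^2}{2V+\gamma}} .
\end{align*}
\end{cor}

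\section{Proofs of the bounds in terms of $\beta$}

We use the inner product $\langle u,v\rangle=\sum_i s(i)u(i)v(i)$, and write
$\|\cdot\|$ for its norm and for the corresponding operator norm. Let $\one$ be the
constant function $1$, so that $v\perp\one$ means that $v$ has mean zero under $s$.
We have $P\one=\one$, and $P$ is self-adjoint by reversibility. The operator of
multiplication by $e^{tf}$, denoted by the same symbol, is self-adjoint too.

Summing over trajectories gives
$\mathbb{E}_qe^{tS_n}=\langle q/s,(Pe^{tf})^n\one\rangle$. Since $\|\one\|=1$ and
$\|q/s\|=\|q/\sqrt s\|_2$, the inequalities of Markov and Cauchy--Schwarz give
\begin{equation}\label{chernoff}
\tail\le\Nq e^{-n\gamma t}\,\bigl\|(Pe^{tf})^n\bigr\|\qquad(t\ge0).
\end{equation}
Both parts of the theorem rest on the next estimate.

\begin{lem}\label{square}
Let $x,r\ge0$ and $xe^{2r}<1$. Let $T$ be a self-adjoint operator such that
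$T\one=\one$ and $\|Tv\|^2\le x\|v\|^2$ for all $v\perp\one$. Then
\[
\|Te^{rf}\|^2=\|e^{rf}T\|^2\le1+V\psi(x,r)\le e^{V\psi(x,r)} .
\]
\end{lem}

\begin{proof}
The two operators are adjoint to each other, so their norms agree. Let $u=a\one+v$
with $a\in\mathbb{R}$ and $v\perp\one$. Since $Tv\perp\one$, we can write
$Tu=a\one+\sqrt x\,w$ with $w\perp\one$ and $\|w\|\le\|v\|$ (take $w=0$ if $x=0$).

Put $g=e^{2rf}$, so that $1-xg\ge1-xe^{2r}>0$. At each vertex, the inequality
$2bw-cw^2\le b^2/c$, valid for $c>0$, gives
\begin{align*}
g\,(a+\sqrt x\,w)^2-2a\sqrt x\,w-w^2
&=ga^2+2a\sqrt x\,(g-1)\,w-(1-xg)\,w^2\\
&\le a^2\left(g+\frac{x(g-1)^2}{1-xg}\right)\\
&\le a^2\bigl(1+2rf+\psi(x,r)f^2\bigr).
\end{align*}
In the last step we used the bounds
\[
g\le1+2rf+(e^{2r}-1-2r)f^2,\qquad |g-1|\le(e^{2r}-1)|f|,
\]
which follow from the exponential series because $|f|\le1$.

Now average with respect to $s$. Both $w$ and $f$ have mean zero, so
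\[
\|e^{rf}Tu\|^2\le\bigl(1+V\psi(x,r)\bigr)a^2+\|w\|^2
\le\bigl(1+V\psi(x,r)\bigr)\|u\|^2 . \qedhere
\]
\end{proof}

\begin{remark*}
Subtracting $2a\sqrt x\,w$ costs nothing on average, and it changes the coefficient
of the cross term from $g$ to $g-1$. This is why we can afford to maximise over $w$
freely at each vertex, and why the loss is proportional to the variance.
\end{remark*}

\begin{proof}[Proof of Theorem~\ref{main}, inequality \eqref{beta}]
Let $\beta^2e^{2r}<1$. Lemma~\ref{square} with $T=P$ and $x=\beta^2$ gives
$\|(Pe^{rf})^n\|\le e^{\frac n2V\psi(\beta^2,r)}$. Insert this into \eqref{chernoff}
with $t=r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bernstein}, first inequality]
For $0\le x<1$ put
\[
\kappa=\frac{1+x}{1-x},\qquad r=\frac{\gamma}{\kappa(2V+\gamma)}<\frac1\kappa\le1 .
\]
The series for $\log\frac{1+r}{1-r}$ shows that $e^{2r}\le\frac{1+r}{1-r}$, and
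$\kappa r<1$ means that $x\frac{1+r}{1-r}<1$. Hence $xe^{2r}<1$, and by \eqref{psi}
\[
\psi(x,r)\le\frac{2r}{1-\kappa r}-2r=\frac{\gamma r}{V}.
\]
Therefore
\begin{equation}\label{rate}
2\gamma r-V\psi(x,r)\ge\gamma r=\frac{1-x}{1+x}\cdot\frac{\gamma^2}{2V+\gamma}.
\end{equation}
If $\beta<1$, take $x=\beta^2$ and use \eqref{beta} with $\Delta_0$. If $\beta=1$
the claim is trivial.
\end{proof}

\section{Proofs of the bounds in terms of $\alpha$}

We apply the same lemma to a different operator. For $x\ge0$ define
\[
R_x(a\one+v)=a\one+\sqrt x\,v\qquad(v\perp\one).
\]
This is the square root of the Le\'on--Perron operator \cite{leonperron}, and it
satisfies the assumptions on $T$ in Lemma~\ref{square}.

\begin{proof}[Proof of Theorem~\ref{main}, inequality \eqref{alpha}]
Let $\alpha e^{2r}<1$ and $A=e^{rf}Pe^{rf}$. Given $u$, put $h=e^{rf}|u|$ and write
$h=a\one+v$ with $v\perp\one$. The entries of $P$ are nonnegative and its eigenvalues
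on $\one^\perp$ are at most $\alpha$, so
\[
|\langle u,Au\rangle|\le\langle h,Ph\rangle\le a^2+\alpha\|v\|^2
=\|R_\alpha h\|^2\le e^{V\psi(\alpha,r)}\|u\|^2,
\]
where the last step is Lemma~\ref{square} with $T=R_\alpha$. As $A$ is self-adjoint,
$\|A\|\le e^{V\psi(\alpha,r)}$. Since $\|e^{\pm rf}\|\le e^r$, we get
\[
\bigl\|(Pe^{2rf})^n\bigr\|=\bigl\|e^{-rf}A^ne^{rf}\bigr\|
\le e^{2r}e^{nV\psi(\alpha,r)} .
\]
Insert this into \eqref{chernoff} with $t=2r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bernstein}, second inequality]
Take $x=\alpha$ in \eqref{rate}, and use \eqref{alpha} with $\Delta_0$ and the same $r$.
\end{proof}

\begin{remark*}
The lemma also gives a variance bound of the kind asked for at the end of
\cite{kachaiev}. Drop reversibility, let $\beta$ be the norm of $P$ on $\one^\perp$,
and suppose that $\beta e^{2r}<1$. As in that paper, write $P=R_\beta KR_\beta$, where
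$K$ fixes $\one$ and equals $P/\beta$ on $\one^\perp$ (or $0$ there if $\beta=0$).
Then $\|K\|=\|R_\beta\|=1$ and
$(Pe^{2rf})^n\one=R_\beta(KR_\beta e^{2rf}R_\beta)^n\one$. Lemma~\ref{square} bounds
$\|R_\beta e^{2rf}R_\beta\|=\|e^{rf}R_\beta\|^2$, and so
$\mathbb{E}_qe^{2rS_n}\le\|q/\sqrt s\|_2\,e^{nV\psi(\beta,r)}$.
\end{remark*}

\end{document}
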